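\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ty}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\be}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Leb}{\operatorname{Leb}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{The attainable posterior rates for the long-memory parameter under shrinkage FEXP-priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bayesian estimation of the long-memory parameter $d$ of a Gaussian time series whose FEXP-expansion has unknown Sobolev-regularity $\be>2$. We determine all rates $n^{-\rho(\be)}$ that can be obtained with a prior on a Sobolev ball that is symmetric and unimodal in each coefficient. This class contains the usual sieve, spike-and-slab and hierarchical priors. A single inequality on the function $\rho$ is necessary and sufficient. It implies that no such prior is minimax at two different regularities, even up to factors $n^{o(1)}$. The critical rate for adaptation is $n^{-\frac{2\be-1}{4\be+1}}$: one prior attains it for all $\be$, and none improves on it over a long interval. We also show that every sign-symmetric prior which is minimax for the spectral density is limited to the rate $n^{-\frac{2\be-1}{4\be+2}}$ for $d$. All results concern the exact Gaussian likelihood.
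\end{abstract}

\section{Introduction}

Consider a centered stationary Gaussian sequence with spectral density
\begin{equation}\label{fexp}
f_{d,\ty}(x)=|1-e^{ix}|^{-2d}\exp\Big\{\sum_{j\ge0}\ty_j\cos(jx)\Big\},\qquad x\in[-\pi,\pi].
\end{equation}
This is the FEXP-model of \citet{beran93} with infinitely many coefficients. The parameter of interest is $d\in(-\frac12,\frac12)$, and $\ty$ describes the short-memory behavior. If $\ty$ has Sobolev-regularity $\be$, the minimax rate for $d$ is $n^{-\rho_m(\be)}$, where $\rho_m(\be)=(2\be-1)/(4\be)$; see \citet{ms03}. On closely related classes, frequentist estimators reach the minimax rate up to a logarithm without knowing the regularity \citep{grs00,ims01}.

On the Bayesian side, \citet{rcl12} proved consistency for $d$ and obtained rates for the spectral density. Rates for $d$ were found by \citet{kr12} (KR hereafter). They showed that a sieve prior whose dimension is tuned to $\be$ is almost minimax. They also showed that a sieve prior with random dimension, although adaptive for the spectral density, gives only the exponent $(2\be-1)/(4\be+2)$ for $d$. They left open how to obtain an adaptive minimax procedure for $d$. Similar losses for linear functionals in white noise were proved by \citet{agr13} for sieve priors, and were conjectured by \citet{ksvv16} and proved by \citet{szabo14} for an empirical Bayes method with Gaussian priors.

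Each of these negative results concerns a specific family of priors. They do not tell whether a different hyperprior, heavier tails or a block structure would remove the loss. In this paper we answer that question for all priors that shrink each FEXP-coefficient symmetrically towards zero, by describing exactly which rates they can achieve.

\subsection{Asymptotic framework}

We observe $X=(X_1,\ldots,X_n)$, with true spectral density $f_o=f_{d_o,\ty_o}$. Here $d_o\in D=[-\frac12+\tau,\frac12-\tau]$ for a fixed $\tau\in(0,\frac12)$, and
\[
\ty_o\in\Theta(\be,L_o)=\Big\{\ty:\sum_{j\ge0}\ty_j^2(1+j)^{2\be}\le L_o\Big\}
\]
for an unknown $\be\ge\be_s$, where $\be_s>2$ is fixed. A prior $\Pi$ on $(d,\ty)$ may depend on $n$, and $\Pi(\cdot|X)$ is the posterior under the exact Gaussian likelihood. We say that $\Pi$ \emph{attains} a function $\rho:[\be_s,\infty)\to(0,\frac12)$ if, for every $\be\ge\be_s$ and every $\rho'<\rho(\be)$,
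\begin{equation}\label{attain}
\sup_{d_o\in D}\ \sup_{\ty_o\in\Theta(\be,L_o)}E_o\,\Pi\big(|d-d_o|>n^{-\rho'}\,\big|\,X\big)\to0.
\end{equation}
Thus only powers of $n$ are recorded. A prior that is adaptive up to logarithmic factors would attain $\rho_m$.

\subsection{Summary of the results}

To a function $\rho$ we associate the open, possibly empty, intervals
\begin{equation}\label{intervals}
I_\be=\Big(\frac23\big(1-2\rho(\be)\big),\ \frac{2\rho(\be)}{2\be-1}\Big),\qquad\text{and}\qquad O_\rho=\bigcup_{\be\ge\be_s}I_\be.
\end{equation}
Theorem \ref{main} states that $\rho$ is attained by a symmetric unimodal prior if and only if $O_\rho$ occupies at most one third of every interval $(0,\kappa)$.

In particular, adaptation is impossible in this class. A prior that is minimax at one regularity loses a power of $n$ at every other regularity (Corollary \ref{cor2}). The exponent that separates what is possible from what is not is
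\[
\rho_*(\be)=\frac{2\be-1}{4\be+1}.
\]
One prior attains it for all $\be$, and this improves polynomially on the random sieve priors of KR. No prior in the class exceeds it throughout an interval $[\be,\frac32\be+\frac18]$ (Corollary \ref{cor1}).

Theorem \ref{tradeoff} requires only symmetry. It bounds the rate for $d$ in terms of the rate for the spectral density, and shows that the exponent $(2\be-1)/(4\be+2)$ of KR cannot be improved by any sign-symmetric prior that is minimax for the spectral density. For $\be=3$, for example, the three exponents are $5/12$, $5/13$ and $5/14$.

These limitations come from the structure of the prior in the cosine basis. In the white noise model, \citet{hrs15} obtain adaptive supremum-norm rates with a spike-and-slab prior in a wavelet basis, and they give a general construction of discrete priors for other losses. Our results do not apply to priors of those types.

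\subsection{Overview of the paper}

Section \ref{sec2} contains the assumptions, examples and main results. In section \ref{sec3} we replace the time series by a Gaussian sequence model and state two lemmas on the integrated likelihood. Theorems \ref{main} and \ref{tradeoff} are proved in sections \ref{sec4} and \ref{sec5}, and section \ref{sec6} concludes. The lemmas of section \ref{sec3} are proved in the appendices.

\subsection{Notation}

The constants $c,C>0$ may depend on fixed quantities such as $\tau$, $\be$ and the radii of the Sobolev balls. They do not depend on $n$ or on the true parameter. We write w.h.p.\ for ``with probability tending to one''.

A cosine series $g=\sum_jg_j\cos(j\,\cdot)$ is identified with its coefficients, and $|g|_1$, $|g|_2$ are their $l_1$- and $l_2$-norms. We put $h=\log f_{d,\ty}-\log f_o$. Since $-2\log|1-e^{ix}|=\sum_{j\ge1}(2/j)\cos(jx)$,
\[
h_0=\ty_0-\ty_{o,0},\qquad h_j=\ty_j-\ty_{o,j}+2(d-d_o)/j\quad(j\ge1).
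\]
The norm $|h|_2$ is equivalent to the $L_2$-distance between the log-spectral densities.

Vectors are indexed by $0\le j\le M$, where $M=\lceil n^{5/\tau}\rceil$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Products, powers and exponentials of vectors are taken coordinatewise. The vector $y_S$ agrees with $y$ on $S$ and is zero elsewhere; $y_{\le K}$ and $y_{>K}$ are special cases. With $c_0=\sqrt{n/2}$ and $c_j=\sqrt n/2$ for $j\ge1$, we use the rescaled parameters
\[
\vt=(c_j\ty_j)_{j\le M},\qquad t=\sqrt n\,(d_o-d),\qquad u=(0,1,\tfrac12,\ldots,\tfrac1M).
\]
Then $\zeta:=(c_jh_j)_{j\le M}=\vt-\vt_o-tu$. Finally, $\xi$ is a standard normal vector in $\R^{M+1}$.

\section{Main results}\label{sec2}

\subsection{Assumptions on the prior}

Fix $\be_0\in(\frac32,\be_s-\frac12)$ and $L>L_o$. Throughout, $\Pi=\pi_d\otimes\pi_\ty$. The density $\pi_d$ is fixed, and is bounded and bounded away from zero on its support $D$. The measure $\pi_\ty$ may depend on $n$ and is supported in $\Theta(\be_0,L)$. We distinguish two classes.
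\begin{itemize}
\item The prior is \textbf{sign-symmetric} if, for every $j$, the conditional law of $\ty_j$ given the other coefficients is symmetric about zero.
\item It is a \textbf{shrinkage prior} if these conditional laws are moreover unimodal about zero. An atom at zero is allowed.
\end{itemize}
No independence between the coefficients is assumed, and there is no condition on prior mass or on hyperpriors.

Both classes are closed under mixing and under restriction to a Sobolev ball. Hence our lower bounds also apply to priors with unbounded support, provided the posterior mass of $\Theta(\be_0,L)$ tends to one uniformly over the true parameters considered.

\subsection{Examples of priors}\label{examples}

Suppose that, given a hyperparameter, finitely many coefficients have a joint density that is even and nonincreasing in each $|\ty_j|$, and the others vanish. This gives a shrinkage prior, whatever the law of the hyperparameter. The uniform, truncated Gaussian and truncated Laplace priors in section 2.2 of KR are of this form, with any prior on the dimension. After restriction to $\Theta(\be_0,L)$, spike-and-slab priors, block priors, horseshoe priors and all mixtures of centered Gaussian product priors are shrinkage priors as well.

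The next prior gives the upper bounds. We call it \textbf{prior D}, as KR use the letters A to C. It is built from an open set $O\subset(0,1/(2\be_s))$ such that
\[
\alpha(\kappa):=\tfrac32\Leb\big(O\cap(0,\kappa)\big)\le\kappa/2\qquad\text{for all }\kappa\ge0.
\]
Let $\omega_n=(\log n)^{-1/2}$ and $\alpha_n(\kappa)=(1-\omega_n)\alpha(\kappa)+\omega_n\kappa/2$. Fix $\bar\kappa$ strictly between $1/(2\be_s)$ and $1/(2\be_0+1)$. Define $\kappa_i$ by $n^{\kappa_i}=2^i$, and consider the blocks $B_i=\{2^i,\ldots,2^{i+1}-1\}$ with $\kappa_i\le\bar\kappa$. Their largest element $N$ is of order $n^{\bar\kappa}$. Block $i$ is called \emph{active} if $[\kappa_i,\kappa_{i+1})\not\subset O$. Put
\[
w_i=\tfrac12n^{\alpha_n(\kappa_i)}2^{-i/2}\le\tfrac12,\qquad H_i=w_i2^{i/2}\log n.
\]
Under prior D, $\ty_j=0$ for $j>N$, and $(\ty_0,\ldots,\ty_N)$ has a density on the ball $\Theta(\be_0,L)$ proportional to
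\begin{equation}\label{priorD}
\prod_{i\text{ active}}\Big[1+(1-w_i)^{-2^{i-1}}\exp\Big\{H_i+w_i2^{i-1}-\frac{w_i\|\vt_{B_i}\|^2}{2(1-w_i)}\Big\}\Big].
\end{equation}
This is a shrinkage prior. Mixtures on dyadic blocks were used for $L_2$-adaptation by \citet{hrs15} and \citet{gz16}. Here the mixture weights are different: the narrow component is abandoned as soon as the energy in the block exceeds that of pure noise by $O(\log n)$ standard deviations. This resembles the minimal penalties of \citet{bm07}.

\subsection{Attainable rates for $d$}

\begin{thm}\label{main}
A function $\rho:[\be_s,\infty)\to(0,\frac12)$ is attained by some shrinkage prior if and only if
\begin{equation}\label{budget}
\Leb\big(O_\rho\cap(0,\kappa)\big)\le\frac\kappa3\qquad\text{for all }\kappa>0.
\end{equation}
The condition is necessary even if \eqref{attain} is required for only one interior point $d_o$ of $D$. When it holds, prior D with $O=O_\rho$ attains $\max(\rho,\rho_*)$.
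\end{thm}

The intervals $I_\be$ have the following informal meaning. The coefficients $\ty_j=2n^{-\rho}/j$, $j\le n^\kappa$, imitate a change of $d$ by $n^{-\rho}$. They are allowed by the Sobolev ball when $\kappa$ is below the right end of $I_\be$. When $\kappa$ is above the left end, the coefficients near $n^\kappa$ cannot be detected from the moduli of their estimates. A symmetric prior must therefore not rely on shrinkage at these scales. The proof shows that each such range multiplies the strength of shrinkage needed at finer scales by $n^{\frac32\Leb(I_\be)}$, while the strength available at scale $n^\kappa$ is at most $n^{\kappa/2}$.

The interval $I_\be$ is nonempty exactly when $\rho(\be)>\rho_*(\be)$. It then contains
\[
\kappa_*(\be)=\frac2{4\be+1},
\]
and $n^{\kappa_*(\be)}$ is the critical dimension in minimax signal detection \citep{is03}. For a single interval, \eqref{budget} is the minimax bound $\rho(\be)\le\rho_m(\be)$. It is equivalent to the right end of $I_\be$ being at most $1/(2\be)$, so $O_\rho$ is a valid input for prior D.

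\begin{cor}\label{cor1}
Prior D with $O=\emptyset$ attains $\rho_*$. If a shrinkage prior attains $\rho$, then every interval $[\be,\frac32\be+\frac18]$ with $\be\ge\be_s$ contains a point at which $\rho\le\rho_*$.
\end{cor}

\begin{proof}
For $\rho=\rho_*$ all $I_\be$ are empty. If $\rho>\rho_*$ on the given interval, the open set $O_\rho$ contains the closed interval $[\frac23\kappa_*(\be),\kappa_*(\be)]$. This violates \eqref{budget}.
\end{proof}

\begin{cor}\label{cor2}
Suppose that a shrinkage prior attains $\rho$, and that $\rho(\be_1)=\rho_m(\be_1)$. Then
\[
\rho(\be)\le
\begin{cases}
\rho_m(\be)\max\{\be/\be_1,\ 1-1/(4\be_1)\},&\be_s\le\be<\be_1,\\[2pt]
\max\{\rho_m(\be_1),\ \rho_*(\be)\},&\be>\be_1.
\end{cases}
\]
In both cases the bound is smaller than $\rho_m(\be)$. For each given $\be$, it is attained by a shrinkage prior that also attains $\rho_m(\be_1)$ at $\be_1$.
\end{cor}

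\begin{proof}
Let $k=1/(2\be_1)$. Then $I_{\be_1}=(\frac23k,k)$, so \eqref{budget} holds with equality at $\kappa=k$. The stated bounds are at least $\rho_*(\be)$, so we may assume that $I_\be=(a,b)$ is nonempty. If $\be>\be_1$, we need $a\ge\frac23k$, which means $\rho(\be)\le\rho_m(\be_1)$. If $\be<\be_1$, then either $b\le k$, or $a>k$ and $k/3+b-a\le b/3$. As $3a=2-2b(2\be-1)$, the last inequality reads $2\be b\le1-k/2$. The bound follows from $\rho(\be)=2\be b\,\rho_m(\be)$. Conversely, take equality at $\be$, the value $\rho_m(\be_1)$ at $\be_1$, and $\rho_*$ elsewhere. The same computations show that \eqref{budget} holds.
\end{proof}

In the second theorem, unimodality is dropped and the prior may depend on $\be$.

\begin{thm}\label{tradeoff}
Let $\be\ge\be_s$, let $d_o$ be an interior point of $D$, and suppose that $n^{1/(2\be+1)}\le k_n=o(n^{1/(2\be)})$. If a sign-symmetric prior satisfies
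\[
\sup_{\ty_o\in\Theta(\be,L_o)}E_o\,\Pi\big(|h|_2>\sqrt{k_n/n}\ \text{ or }\ |d-d_o|>\delta_n\,\big|\,X\big)\to0,
\]
then $\liminf_n\delta_nk_n^{\be-1/2}>0$.
\end{thm}

The quantity $k_n^{-(\be-1/2)}$ is the bias of a deterministic sieve of dimension $k_n$. If the posterior is minimax for the spectral density up to $n^{o(1)}$, we may take $k_n=n^{1/(2\be+1)+o(1)}$, and then $\delta_n\ge n^{-(2\be-1)/(4\be+2)-o(1)}$. This matches the upper bound in Corollary 3.1 of KR.

Our lower bounds concern the worst case over a Sobolev ball, as is usual for adaptation. The lower bound of KR, for their particular priors, holds at a fixed $\ty_o$.

\section{Decomposing the posterior for $d$}\label{sec3}

\subsection{Preliminaries}

We compare the posterior with the random measure
\[
d\Pi^*(d,\ty\,|\,\xi)\ \propto\ \exp\{\langle\xi,\zeta\rangle-\tfrac12\|\zeta\|^2\}\,d\Pi(d,\ty),
\]
which is the posterior in a Gaussian sequence model. For short-memory series, the underlying experiments are known to be asymptotically equivalent \citep{gnz10}. We need a comparison of the posteriors themselves, under long memory and for arbitrary priors.

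Fix $\sigma$ with $\frac38<\sigma<\min\{\frac25,\be_0/(2\be_0+1)\}$, and let $e_n=n^{-\sigma}$. We write $\Pi(\cdot|X,U)$ and $\Pi^*(\cdot|\xi,U)$ for the posteriors conditioned on a set $U$.

\begin{lem}\label{transfer}
Let $(d_o,\ty_o)\in D\times\Theta(\be_0,L)$ and the prior depend on $n$ in any way. The suprema below are over all measurable sets $\mathcal A$.

(i) If $\Pi(U)>0$ and $U\subset\{|h|_2\le n^{-\sigma'}\}$ for a fixed $\sigma'>\frac38$, then
\[
\sup_{\mathcal A}\big|E_o\Pi(\mathcal A|X,U)-E\,\Pi^*(\mathcal A|\xi,U)\big|\to0.
\]

(ii) If $-\log\Pi(|h|_2\le e_n/10)=o(ne_n^2)$, then
\[
\sup_{\mathcal A}\big|E_o\Pi(\mathcal A|X)-E\,\Pi^*(\mathcal A|\xi)\big|\to0.
\]
\end{lem}

The proof is given in Appendix \ref{appA}.

\subsection{Integrating out the short-memory part}

Define
\[
\Phi(y)=-\log\int\exp\{-\tfrac12\|y-\vt\|^2\}\,d\pi_\ty,\qquad y\in\R^{M+1}.
\]
Under $\Pi^*$, the density of $t$ is proportional to
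\begin{equation}\label{marginal}
\pi_d(d_o-t/\sqrt n)\exp\{-\Phi(\xi+\vt_o+tu)\}.
\end{equation}
For the rest of this section the prior is a shrinkage prior. Then $\Phi$ is smooth and even in each coordinate, and
\begin{equation}\label{shrink}
0\le\operatorname{sign}(y_j)\,\partial_j\Phi(y)\le|y_j|,\qquad\nabla^2\Phi\le I.
\end{equation}
Indeed, as a function of $y_j$, $e^{-\Phi}$ is the convolution of a Gaussian density with a symmetric unimodal measure. It is therefore symmetric and unimodal, which gives the first inequality. The difference $y_j-\partial_j\Phi(y)$ is the posterior mean of $\vt_j$ given $y$, and by symmetry it has the sign of $y_j$. Finally, $I-\nabla^2\Phi$ is the posterior covariance matrix.

\subsection{Shifts and dilations}

The key observation is that $\Phi$ reacts to a small shift of Gaussian noise in the same way as to a dilation. This holds for the realized noise, and not only in distribution.

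\begin{lem}\label{shift}
Let $\mu$ be deterministic with $\|\mu\|\le n$. Let $y$ be a random vector whose coordinates on the support of $\mu$ are independent standard normal, and independent of its other coordinates. Each of the following holds with probability at least $1-e^{-c\log^2n}$.

(i) For given $r\in[0,1]$, $\ \Phi(y+r\mu)\le\Phi(y+\mu)+\log^4n$.

(ii) For given $\lambda\ge1$ with $\lambda\|\mu\|_\infty^2\le\frac16$,
\[
\Phi(e^{-2\lambda\mu^2}y)-\lambda^{-1}\log^4n\le\Phi(y+\mu)\le\Phi(e^{2\lambda\mu^2}y)+\lambda^{-1}\log^4n.
\]

(iii) If $\|\mu\|_\infty\le1/(2\log n)$, then $\Phi(y+\mu)\ge\Phi(e^{\mu^2/8}y)-\log^4n$.
\end{lem}

We will apply this lemma to families indexed by one or two real parameters in $[-n,n]$. On the event $\max_j|\xi_j|\le\log n$, \eqref{shrink} shows that all the quantities involved are Lipschitz in these parameters, with constants polynomial in $n$. A union bound over a grid of polynomial size therefore makes the inequalities uniform w.h.p., with the error terms doubled. We use this without further comment.

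\begin{lem}\label{dilation}
Let $v$ be deterministic with nonnegative coordinates, and $\|v\|\le n^{-\delta}$ for a fixed $\delta>0$. Put $V(y)=\sum_jv_jy_j\partial_j\Phi(y)$, which is nonnegative.

(i) For $|r|\le3$, the total variation distance between the laws of $e^{rv}\xi$ and $\xi$ is at most $Cn^{-\delta}$.

(ii) W.h.p., for all $y$ that agree with $\xi$ on the support of $v$, the function $r\mapsto\Phi(e^{rv}y)$ is nondecreasing and has second derivative at most $1$ on $[-3,3]$.

(iii) $\sup_{|r|\le3}|\Phi(e^{rv}\xi)-\Phi(\xi)-rV(\xi)|=o_P(1+V(\xi))$.
\end{lem}

Both lemmas are proved in Appendix \ref{appB}.

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{The condition is necessary}

Suppose that a shrinkage prior satisfies \eqref{attain} at an interior point $d_o$. Call a nonempty interval $(a,b)$ \emph{admissible} if, for some $\be\ge\be_s$ and $\rho'<\rho(\be)$,
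\[
a=\tfrac23(1-2\rho'),\qquad b<\frac{2\rho'}{2\be-1}.
\]
Then $0<a<b<\frac13$. The union of the admissible intervals is $O_\rho$, and an admissible interval remains admissible when its right end is lowered. Define the random variables
\[
W(b)=\sum_{j>n^b}u_j^2\,\xi_j\,\partial_j\Phi(\xi),\qquad G(b)=n^{3b/2}W(b).
\]
They measure the strength of shrinkage beyond the scale $n^b$. By \eqref{shrink}, $0\le W(b)\le\sum_{j>n^b}u_j^2\xi_j^2$, so that
\begin{equation}\label{Gupper}
G(b)=O_P(n^{b/2}).
\end{equation}

\begin{lem}\label{growth}
Let $(a,b)$ be admissible, $0<b'\le a$ and $\delta>0$. Then w.h.p.
\[
G(b)\ge n^{\frac32(b-a)}\max\{1,\ n^{-3\delta}G(b')\}.
\]
\end{lem}

\begin{proof}
Let $R=n^{3a/4}=n^{1/2-\rho'}$ and $K=\lfloor n^b\rfloor$. Let $T=Rn^{-\e}$, where $0<\e<\rho(\be)-\rho'$. Put
\[
v=R^2u_{>K}^2,\qquad F(s,t)=\Phi(\xi+su_{\le K}+tu_{>K}).
\]
Since $\|v\|\le Cn^{-\frac32(b-a)}$, Lemma \ref{dilation} applies to $v$, and $V(\xi)=R^2W(b)$.

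\emph{Step 1: passing to $\Pi^*$.} Consider the true parameters $\vt_o=su_{\le K}$ with $0\le s\le R$. Their squared Sobolev norm of order $\be$ is at most $CR^2K^{2\be-1}/n\to0$, so they belong to $\Theta(\be,L_o)$.

We check the condition of Lemma \ref{transfer}(ii). If $|t+s|\le1$, then
\[
|h|_2\le|\ty|_2+Cn^{-1/2}(1+RK^{-1/2})\le|\ty|_2+Cn^{-5/12},
\]
and $n^{-5/12}=o(e_n)$. The conditional law of each $\ty_j$ is symmetric, unimodal and supported in $[-\sqrt L,\sqrt L]$. It therefore gives mass at least $1/(n\sqrt L)$ to $[-1/n,1/n]$. Applying this one coordinate at a time,
\[
\pi_\ty\big(\max_{j\le k}|\ty_j|\le1/n\big)\ge(n\sqrt L)^{-k-1}.
\]
For $k=\lceil Ce_n^{-1/\be_0}\rceil$ this event implies $|\ty|_2\le e_n/20$, and $k\log n=o(ne_n^2)$. So the condition holds. By \eqref{attain} and \eqref{marginal}, for each such $s$ the density proportional to $\pi_d(d_o-t/\sqrt n)e^{-F(s+t,t)}$ gives mass $1-o_P(1)$ to $[-T,T]$.

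\emph{Step 2: an inequality from the bias.} Take $s=R$ and compare the intervals $[-T,T]$ and $[-R-1,-R+1]$. W.h.p.
\[
\min_{|t|\le T}F(R+t,t)\le\max_{|t+R|\le1}F(R+t,t)+C\log n\le F(0,-R)+C\log^2n.
\]
The second inequality uses $|\langle u,\nabla\Phi(y)\rangle|\le\sum_ju_j|y_j|$. By Lemma \ref{shift}(ii) with $\lambda=1$, we have $F(0,-R)\le\Phi(e^{2v}\xi)+\log^4n$. Next we apply Lemma \ref{shift}(i), first to the coordinates above $K$ and then to those up to $K$. This gives $F(R+t,t)\ge F(s,0)-C\log^4n$ for all $|t|\le T$ and $0\le s\le R/2$. Hence w.h.p.
\begin{equation}\label{bias}
\sup_{0\le s\le R/2}\Phi(\xi+su_{\le K})\le\Phi(e^{2v}\xi)+C\log^4n.
\end{equation}

\emph{Step 3: a lower bound for $W(b)$.} Let $\psi_s(r)=\Phi(e^{rv}\xi+su_{\le K})$ for $0\le s\le R/2$. By Lemma \ref{dilation}(i), \eqref{bias} remains true w.h.p.\ when $\xi$ is replaced by $e^v\xi$. So $\psi_s(1)\le\Phi(e^{3v}\xi)+C\log^4n$. Lemma \ref{shift}(i) gives $\psi_s(-1)\ge\Phi(e^{-v}\xi)-C\log^4n$. With Lemma \ref{dilation}(iii) we obtain, w.h.p.\ and for all $s$,
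\[
\psi_s(1)-\psi_s(-1)\le\Gamma:=5R^2W(b)+C\log^4n.
\]
By Lemma \ref{dilation}(ii), $\psi_s'\ge0$ and $\psi_s''\le1$. For $|r|\le\frac12$, the derivative on $[r-\frac12,r]$ is therefore at least $\psi_s'(r)-\frac12$. It follows that $0\le\psi_s'(r)\le2\Gamma+1$.

Now apply Lemma \ref{shift}(ii) with $y=\xi+su_{\le K}$, $\mu=tu_{>K}$, $|t|\le4T$ and $\lambda=n^\e$. As $2\lambda\mu^2\le32n^{-\e}v$, we get w.h.p.
\begin{equation}\label{flat}
\Delta:=\sup_{0\le s\le5T,\ |t|\le4T}|F(s,t)-F(s,0)|\le Cn^{-\e}\Gamma.
\end{equation}

On the other hand, $\Delta$ must be large. Consider the true parameters $s_iu_{\le K}$ with $s_1=T$ and $s_2=4T$, and use the same $\xi$ for both. Let $J_i=[s_i-T,s_i+T]$ and $m_i=\int_{J_i}e^{-F(s,0)}ds$. Under the $i$th parameter, the posterior odds of $\{s_i+t\in J_i\}$ against $\{s_i+t\in J_{3-i}\}$ are at most $Ce^{2\Delta}m_i/m_{3-i}$. By Step 1, both odds tend to infinity in probability. Their product is at most $Ce^{4\Delta}$, so $\Delta\to\infty$ in probability. In view of \eqref{flat}, w.h.p.
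\begin{equation}\label{variance}
R^2W(b)\ge\log^4n.
\end{equation}

\emph{Step 4: comparison with the scale $n^{b'}$.} Let $s=n^{3b'/4-\delta}\le R/2$, and let $\mu=su_S$ with $S=\{j:n^{b'}<j\le K\}$. Then $\|\mu\|_\infty\le n^{-b'/4}$ and $\|\mu^2\|\le Cn^{-2\delta}$. By Lemma \ref{shift}(iii) and (i), and then by \eqref{bias}, w.h.p.
\[
\Phi(e^{\mu^2/8}\xi)\le\Phi(\xi+su_{\le K})+2\log^4n\le\Phi(e^{2v}\xi)+C\log^4n.
\]
Subtract $\Phi(\xi)$ and apply Lemma \ref{dilation}(iii) on both sides. This yields
\[
s^2\big(W(b')-W(b)\big)\le CR^2W(b)+C\log^4n.
\]
Together with \eqref{variance}, it gives $n^{-2\delta}G(b')=s^2W(b')\le CR^2W(b)$. The lemma follows from this and \eqref{variance}, because $G(b)=n^{\frac32(b-a)}R^2W(b)$.
\end{proof}

To prove \eqref{budget}, cover a compact subset of $O_\rho\cap(0,\kappa)$ by finitely many admissible intervals. We may lower their right ends so that all lie in $(0,\kappa)$. We then discard intervals contained in others, and lower each right end to the next left end if the two intervals overlap. The last operation does not change the measure of the union. We are left with admissible intervals satisfying
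\[
a_1<b_1\le a_2<b_2\le\cdots\le a_m<b_m\le\kappa.
\]
Applying Lemma \ref{growth} $m$ times gives, w.h.p.,
\[
G(b_m)\ge n^{\frac32\sum_i(b_i-a_i)-3m\delta}.
\]
Since $\delta$ is arbitrary, \eqref{Gupper} implies $\sum_i(b_i-a_i)\le\kappa/3$. Taking the supremum over compact subsets proves \eqref{budget}.

\subsection{The condition is sufficient}

Assume \eqref{budget}, and consider prior D with $O=O_\rho$. Fix $\be\ge\be_s$. All estimates below are uniform over $d_o\in D$ and $\ty_o\in\Theta(\be,L_o)$.

\emph{Step 1: passing to $\Pi^*$.} The product \eqref{priorD} lies between $1$ and $e^{CN}$. The cube $\{\max_{j\le N}|\ty_j-\ty_{o,j}|\le1/n\}$ is contained in $\Theta(\be_0,L)$ for large $n$, so its prior mass is at least $e^{-CN\log n}$. On this cube, and for $|d-d_o|\le1/n$, we have $|h|_2\le Cn^{-1/2}$, because $\bar\kappa\be>\frac12$. As $N\log n=o(ne_n^2)$, Lemma \ref{transfer}(ii) applies, and it suffices to study $\Pi^*$.

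We first omit the restriction to $\Theta(\be_0,L)$, and restore it in Step 4. Write $\mu(t)=\vt_o+tu$ and $y(t)=\xi+\mu(t)$. Gaussian integration shows that the density of $t$ is proportional to $\pi_d(d_o-t/\sqrt n)e^{\Psi(t)}$, where
\begin{align*}
\Psi(t)&=\sum_{i\text{ active}}\log\big(1+e^{q_i(t)}\big)-\tfrac12\|y_{>N}(t)\|^2,\\
q_i(t)&=H_i+\tfrac12w_i\big(2^i-\|y_{B_i}(t)\|^2\big).
\end{align*}

\emph{Step 2: choice of scales.} It is enough to treat $\rho'<\max\{\rho(\be),\rho_*(\be)\}$ close to this maximum. In particular we take $\rho'>\rho_*(\be)$ if $\rho(\be)>\rho_*(\be)$. Put
\[
a=\tfrac23(1-2\rho'),\qquad b=\frac{2\rho'}{2\be-1},\qquad T=n^{3a/4}=n^{1/2-\rho'}.
\]
We may assume that $a<\bar\kappa$. Write $\kappa_*=\kappa_*(\be)$. Let $b_+$ be the smallest point of $[\kappa_*,\infty)\setminus O$, so that $b_+<\bar\kappa$. Let $b_-$ be the largest point of $[0,b]\setminus O$. We claim that $b<b_+$ and that, for large $n$,
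\begin{equation}\label{margin}
\gamma_n:=\alpha_n(b_+)-\tfrac32\max(b_+-a,0)\ \ge\ \alpha_n(b_-)+c\,\omega_n.
\end{equation}
If $\rho(\be)>\rho_*(\be)$, then $a<\kappa_*<b$ all lie in $I_\be$. Hence $b_-<a<b<b_+$ and $(b_-,b_+)\subset O$. So $\alpha(b_+)-\alpha(b_-)>\frac32(b_+-a)$, which implies \eqref{margin}.

Otherwise $b<\kappa_*<a$. If $a<b_+$, then $\alpha(b_+)-\alpha(b_-)\ge\frac32(b_+-\kappa_*)>\frac32(b_+-a)$, and again \eqref{margin} follows. If $a\ge b_+$, we use $\alpha_n(b_+)-\alpha_n(b_-)\ge\omega_n(b_+-b_-)/2$.

\emph{Step 3: the marginal likelihood.} In this step we count $\{N+1,\ldots,M\}$ as a block too. There are $O(\log n)$ blocks. By Chebyshev's inequality, w.h.p.
\[
\big|\|\xi_{B_i}\|^2-2^i\big|\le2^{i/2}(\log n)^{2/3}\qquad\text{for all }i.
\]
Also w.h.p., for every block $B$, the projection of $\xi$ on the span of $(\vt_o)_B$ and $u_B$ has squared norm at most $\sqrt{\log n}$. Then for all $t$,
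\begin{equation}\label{block}
\Big|\|y_B(t)\|^2-\|\xi_B\|^2-\|\mu_B(t)\|^2\Big|\le\tfrac12\|\mu_B(t)\|^2+2\sqrt{\log n}.
\end{equation}
Let $|t|\ge T$ and $|t'|\le1$. We bound the contribution of each block to $\Psi(t)-\Psi(t')$.

Call a block \emph{high} if its first element is at least $C_1n^b$. For $C_1$ large enough, the Sobolev condition gives $\|(\vt_o)_B\|\le T\|u_B\|/10$ on high blocks. Hence $\|\mu_B(t)\|\ge0.9\,T\|u_B\|$ and $\|\mu_B(t')\|\le0.2\,T\|u_B\|$. By \eqref{block},
\begin{equation}\label{high}
\|y_B(t)\|^2-\|y_B(t')\|^2\ge\tfrac13T^2\|u_B\|^2-4\sqrt{\log n}.
\end{equation}
Each high block therefore contributes at most $2\sqrt{\log n}$.

An active block that is not high has $\kappa_i\le b_-+O(1/\log n)$, since $O$ is open. By \eqref{block} we have $q_i(t)\le2H_i$. So the block contributes at most $3H_i\le Cn^{\alpha_n(b_-)}\log n$.

Finally, consider the block with $\kappa_i\le b_+<\kappa_{i+1}$. It is active and high. Since $b_+\ge\kappa_*$,
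\[
\|\mu_{B_i}(t')\|^2\le Cn2^{-2\be i}+C\le C2^{i/2},
\]
and therefore $q_i(t')\ge H_i/2$. By \eqref{high}, the contribution of this block is at most
\[
\log2-\min\{q_i(t'),\ q_i(t')-q_i(t)\}\le-cn^{\gamma_n}+C\sqrt{\log n}.
\]
Here we used that $w_iT^2\|u_{B_i}\|^2$ is of order $n^{\alpha_n(b_+)-\frac32(b_+-a)}$.

Adding the contributions and using \eqref{margin} and $n^{c\omega_n}=e^{c\sqrt{\log n}}$, we find
\[
\Psi(t)-\Psi(t')\le Cn^{\alpha_n(b_-)}\log^2n-cn^{\gamma_n}\le-\log^2n
\]
for large $n$. The mass of $\{|t|\ge T\}$ is thus at most $C\sqrt n\,e^{-\log^2n}$.

\emph{Step 4: the restriction to the ball.} Given $t$, the unrestricted posterior of $\vt_{B_i}$ is a mixture of $N(y_{B_i}(t),I)$ and $N((1-w_i)y_{B_i}(t),(1-w_i)I)$. Coordinates outside the active blocks have only the first component. A posterior draw thus satisfies
\[
|\vt_j|\le|\vt_{o,j}|+|t|u_j+|\xi_j|+|\xi_j'|,\qquad j\le N,
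\]
with $\xi'$ standard normal. For $|t|\le T\le N$, the Sobolev norm of order $\be_0$ of $\ty$ is then w.h.p.\ at most
\[
\sqrt{L_o}+Cn^{-1/2}N^{\be_0+1/2}\log n=\sqrt{L_o}+o(1).
\]
Since $L>L_o$, restricting to $\Theta(\be_0,L)$ amounts to conditioning on an event of posterior probability $1-o_P(1)$. This proves \eqref{attain}, and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{tradeoff}}\label{sec5}

Suppose that $\delta_n=o(k_n^{1/2-\be})$ along a subsequence, to which we restrict attention. Choose integers $m$ such that
\[
m/k_n\to\infty,\qquad m=o(n^{1/(2\be)}),\qquad\delta_n=o(m^{1/2-\be}).
\]
Put $R=c\sqrt n\,m^{1/2-\be}$, $T=\sqrt n\,\delta_n=o(R)$ and $\Delta=R^2/m$. Then $\Delta\to\infty$ and $\Delta\le k_n$. With $B=\{m+1,\ldots,4m\}$, consider the two true parameters
\[
\vt_o^\pm=\pm\big(\tfrac12Ru_{\le m}+Ru_B\big).
\]
They lie in $\Theta(\be,L_o)$ if $c$ is small. Under $\vt_o^\pm$, write $s=t\pm R/2$ and $\mu=\pm Ru_B+tu_{>m}$, and define
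\[
U=\big\{|t|\le2R,\ \ \|\vt_{\le m}-su_{\le m}\|\le\sqrt{k_n},\ \ \|\vt_{>m}\|\le4\sqrt{k_n}\big\}.
\]
For $|t|\le2R$ we have $\|\mu\|\le3\sqrt{k_n}$ and $\|\mu\|_\infty\le3R/m$. Hence $U$ contains the set where $|h|_2\le\sqrt{k_n/n}$ and $|t|\le T$. On $U$ we have $|h|_2\le C\sqrt{k_n/n}$, so Lemma \ref{transfer}(i) applies because $\be>2$. It follows that, under $\vt_o^\pm$, the measure $\Pi^*(\cdot|\xi,U)$ concentrates on
\[
s\in J_\pm=[\pm R/2-T,\ \pm R/2+T].
\]

Under this measure, the density of $s$ on $J_+\cup J_-$ is proportional to
\[
\pi_d(d_o-t/\sqrt n)\exp\{-\tfrac12\|\xi_{>m}+\mu\|^2\}\,\Lambda_s(\xi_{>m}+\mu),
\qquad\Lambda_s(y)=\int e^{\langle y,\vt_{>m}\rangle}\,d\lambda_s.
\]
Here $\lambda_s$ is $\pi_\ty$, restricted by the last two conditions in $U$ and multiplied by
\[
\exp\{-\tfrac12\|\vt_{>m}\|^2-\tfrac12\|\xi_{\le m}+su_{\le m}-\vt_{\le m}\|^2\}.
\]
It is the same measure for both true parameters, and it is sign-symmetric in the coordinates above $m$.

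Condition on $\xi_{\le m}$ and on the moduli of the other coordinates of $\xi$. Their signs $\varepsilon_j$ are then independent and uniform, and $\Lambda_s(\xi_{>m})$ is fixed. If $\lambda_s\ne0$, symmetry gives
\[
Q_s:=\frac{\Lambda_s(\xi_{>m}+\mu)}{\Lambda_s(\xi_{>m})}=\int e^{\langle\varepsilon\mu,\vt\rangle}\,d\nu_s(\vt),
\]
where $\nu_s$ is a probability measure on $\{\|\vt\|\le4\sqrt{k_n}\}$ that does not depend on the signs. By Jensen's inequality and $\cosh z\le e^{z^2/2}$, the conditional expectations of $Q_s$ and of $1/Q_s$ are at most
\[
\exp\{8\|\mu\|_\infty^2k_n\}\le\exp\{72\Delta k_n/m\}=e^{o(\Delta)}.
\]
Let $m_\pm=\int_{J_\pm}\Lambda_s(\xi_{>m})\,ds$. These numbers are positive, since each $J_\pm$ has positive mass under one of the two posteriors. Average $Q_s$ and $1/Q_s$ with the weights $\Lambda_s(\xi_{>m})/m_\pm$. Markov's and Jensen's inequalities then show that, under either true parameter,
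\[
\int_{J_\pm}\Lambda_s(\xi_{>m}+\mu)\,ds=m_\pm e^{o_P(\Delta)}.
\]

Moreover $\langle\xi,\mu\rangle=O_P(\sqrt\Delta)$ uniformly in $|t|\le2R$. Under $\vt_o^+$, we have $\|\mu\|^2=(\frac34+o(1))\Delta$ on $J_+$, where $\mu$ is close to $Ru_B$. On $J_-$, the vector $\mu$ is close to $-Ru_{>4m}$, and $\|\mu\|^2=(\frac14+o(1))\Delta$. The odds of $J_+$ against $J_-$ are therefore $(m_+/m_-)e^{-\Delta/4+o_P(\Delta)}$. In the same way, under $\vt_o^-$ the odds of $J_-$ against $J_+$ are $(m_-/m_+)e^{-\Delta/4+o_P(\Delta)}$. The product of the two odds tends to zero in probability, although each must tend to infinity. This contradiction proves the theorem. \qed

\section{Conclusion}\label{sec6}

For shrinkage priors on the FEXP-coefficients, the question of adaptation raised by KR has a negative answer, and \eqref{budget} describes the loss exactly on the scale of exponents. Changing the hyperprior or the shape of the coefficient densities can improve the adaptive exponent from $(2\be-1)/(4\be+2)$ to $(2\be-1)/(4\be+1)$, but only by giving up the minimax rate for the spectral density. An adaptive minimax prior for $d$ must leave this class, for instance by tying the signs of the coefficients together or by making $\ty$ depend on $d$.

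We have not tracked logarithmic factors. The conditions $\be_s>2$ and $\be_0>\frac32$ come from the comparison with the sequence model in Lemma \ref{transfer}, and we have not treated rougher spectral densities. We also do not know which functions $\rho$ can be attained by sign-symmetric priors that are not unimodal.

\appendix

\section{Proof of Lemma \ref{transfer}}\label{appA}

Let $\varphi_0,\ldots,\varphi_{n-1}$ be the orthonormal polynomials in $z=e^{ix}$ for the weight $f_o$. Let $P$ be the orthogonal projection onto their span in $L_2(f_o\,dx)$. For an even real function $g$, let $A(g)$ be the real symmetric matrix with entries $\int g\varphi_k\bar\varphi_lf_o\,dx$. It represents the operator $PgP$, so $\|A(g)\|\le\|g\|_\infty$. We write $A_j=A(\cos(j\,\cdot))$ and $\bar g=\frac1{2\pi}\int g$.

The standardized innovations $Z$ of $X$ under $f_o$ are an invertible linear function of $X$. They are standard normal under $f_o$, and have covariance $A(e^h)$ under $f_oe^h$. The log-likelihood ratio is therefore
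\[
l_n(h)=-\tfrac12\log\det A(e^h)-\tfrac12Z^t\big(A(e^h)^{-1}-I\big)Z.
\]
Put $Q(B)=Z^tBZ-\tr B$. The Hanson--Wright inequality \citep{rv13} implies that, for every $n\times n$ matrix $B$ and $r>0$,
\begin{equation}\label{HW}
P_o\big(|Q(B)|>C\|B\|(\sqrt{nr}+r)\big)\le2e^{-r}.
\end{equation}
Note that $\sum_j(1+j)|\ty_j|\le C$ on $\Theta(\be_0,L)$, because $\be_0>\frac32$.

\subsection{Two trace bounds}

For a cosine polynomial $g$, define the norm $|g|_*=n^{1/4}|g|_1+n^{1/2}|g_{>\sqrt n}|_2$. We show that
\begin{equation}\label{traces}
|\tr A(g)-n\bar g|\le C\sqrt n\,\|g\|_\infty,\qquad\big|\tr[A(g)^2]-n\overline{g^2}\big|\le C|g|_*^2,
\end{equation}
the first bound being valid for all bounded even $g$.

Write $2\pi f_o=|\phi|^2$, where $\phi=(1-z)^{-d_o}\psi$ and $\psi=\sqrt{2\pi}\exp\{\frac12\sum_j\ty_{o,j}z^j\}$. Norms in this paragraph are those of $L_2(dx/2\pi)$. The partial autocorrelations of fractional noise are $d_o/(j-d_o)$ \citep{hosking81}. By the Durbin--Levinson recursion,
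\[
\min_{\deg q\le k}\|q(1-z)^{-d_o}-1\|_2^2=1-\prod_{j>k}\Big(1-\frac{d_o^2}{(j-d_o)^2}\Big)\le\frac C{k+1}.
\]
The functions $\psi$ and $1/\psi$ are bounded in the Banach algebra with norm $\sum_j(1+j)|a_j|$. So the Taylor polynomial $q'$ of degree $k$ of $1/\psi$ satisfies $\|q'\psi-1\|_\infty\le C/(k+1)$. Multiplying the two polynomials gives
\[
\min_{\deg q\le k}\|q\phi-1\|_2\le C(k+1)^{-1/2}.
\]
The reversed polynomial $\varphi_k^*=z^k\bar\varphi_k$ maximizes $\operatorname{Re}q(0)$ among polynomials of degree at most $k$ with $\|q\phi\|_2=1$. Since $\langle q\phi,1\rangle=q(0)\phi(0)$, the function $\varphi_k^*\phi$ is the unit vector of this form closest to $1$. Hence $\|\varphi_k^*\phi-1\|_2\le C(k+1)^{-1/2}$, and
\[
\int\Big||\varphi_k|^2f_o-\frac1{2\pi}\Big|\,dx\le C(k+1)^{-1/2}.
\]
Summing over $k<n$ proves the first bound in \eqref{traces}.

For the second, we use $\tr[A(g)^2]=\tr A(g^2)-\|(I-P)gP\|_{HS}^2$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. Split $g=g'+g''$ at the index $\sqrt n$. The operator $(I-P)g'P$ vanishes on the monomials $z^k$ with $\sqrt n\le k\le n-1-\sqrt n$. So it has rank at most $C\sqrt n$, and its norm is at most $|g|_1$. Further, by the first bound,
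\[
\|g''P\|_{HS}^2=\tr A(g''^2)\le n|g''|_2^2+C\sqrt n\,|g|_1^2.
\]
This proves \eqref{traces}.

\subsection{Expansion of the likelihood}

Let $h^M$ be the cosine series of $h$ truncated at $M$, and let $\gamma=1-1/(2\be_0)>\frac23$. If $|h|_2\le\e$ with $1/n\le\e\le C$, then
\begin{equation}\label{interp}
|h^M|_1\le C\e^\gamma\log n,\qquad|h^M|_*\le C\big(n^{1/4}\e^\gamma\log n+n^{-1/4}\big).
\end{equation}
To see this, take $k=\lceil\e^{-1/\be_0}\rceil$. The coefficients above $k$ show that $|d-d_o|k^{-1/2}\le C(\e+k^{-\be_0})$, so $|d-d_o|\le C\e^\gamma$. Then
\[
|h^M|_1\le C\big(\e\sqrt k+k^{1/2-\be_0}+|d-d_o|\log M\big),
\]
and $|h_{>\sqrt n}|_2\le C(|d-d_o|n^{-1/4}+n^{-3/4})$.

We now work on the set $\{|h|_2\le n^{-1/70}\}$, where $|h^M|_1\to0$ uniformly. First we show that $h$ may be replaced by $h^M$. A polynomial $q$ of degree less than $n$ satisfies $\|q\|_\infty^2\le\frac n{2\pi}\int|q|^2$. So at most a fraction $1/\pi$ of $\int|q|^2$ comes from $|x|\le1/n$. As $f_o(x)\ge c|x|$, it follows that $\|q\|_\infty^2\le Cn^2\int|q|^2f_o$. Summation by parts gives $|h-h^M|\le C(M|x|)^{-\tau}$, and both $f_o$ and $f_oe^h$ are at most $C|x|^{-1+2\tau}$. Consequently
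\[
\|A(e^h)-A(e^{h^M})\|\le Cn^2\int|e^h-e^{h^M}|f_o\le Cn^2M^{-\tau}\le Cn^{-3}.
\]
Hence $l_n(h)-l_n(h^M)=o_{P_o}(1)$ uniformly.

Write $g=h^M$ and $A(e^g)=I+E$. Then
\[
l_n(g)=-\tfrac12\tr\big[\log(I+E)+(I+E)^{-1}-I\big]-\tfrac12Q\big((I+E)^{-1}-I\big).
\]
The first term equals $-\frac14\tr(E^2)(1+O(|g|_1))$. We have $\|A(g)\|_{HS}^2\le\tr A(g^2)$ and $\|E-A(g)\|_{HS}^2\le C|g|_1^2\tr A(g^2)$. By \eqref{traces} and the identity $\frac n2\overline{g^2}=\|\zeta\|^2$, the first term is
\[
-\tfrac12\|\zeta\|^2+O\big(n|g|_1|g|_2^2+|g|_*^2\big).
\]

For the second term we expand the exponential and the inverse in powers of $g$:
\[
(I+E)^{-1}-I=-\sum_jg_jA_j+\sum_{r\ge2}\ \sum_{j_1,\ldots,j_r\le M}g_{j_1}\cdots g_{j_r}B_{j_1\ldots j_r}.
\]
The matrices $B_{j_1\ldots j_r}$ do not depend on $g$. Each is a sum, over the compositions of $r$, of matrices of norm at most one, so $\|B_{j_1\ldots j_r}\|\le2^r$. By \eqref{HW} and a union bound, w.h.p.
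\[
|Q(A_j)|\le C\sqrt n\log n,\qquad|Q(B_{j_1\ldots j_r})|\le Cr2^r\sqrt n\log n
\]
for all $r$ and all indices. Put $S_j=Q(A_j)/(2c_j)$. We conclude that w.h.p.\ $\max_j|S_j|\le C\log n$ and, uniformly on $\{|h|_2\le n^{-1/70}\}$,
\begin{equation}\label{LAN}
l_n(h)=\langle S,\zeta\rangle-\tfrac12\|\zeta\|^2+O\big(n|h^M|_1|h|_2^2+|h^M|_*^2\log n\big)+o_{P_o}(1).
\end{equation}

\subsection{Proof of part (i)}

By \eqref{interp} and $\sigma'>\frac38$, the remainder in \eqref{LAN} tends to zero uniformly on $U$. It thus suffices to compare $E_op(S)$ with $Ep(\xi)$, where $p(y)=\Pi^*(\mathcal A|y,U)$. We use Gaussian interpolation with a Stein kernel, a standard device; see for instance \citet{npr10}.

Gaussian integration by parts gives, for smooth $\phi$ with bounded derivatives,
\[
E_o[S_j\phi(S)]=\sum_iE_o[\Sigma_{ij}\,\partial_i\phi(S)],\qquad\Sigma_{ij}=\frac{Z^tA_iA_jZ}{2c_ic_j}.
\]
Take $\xi$ independent of $Z$, and let $S_r=\sqrt r\,S+\sqrt{1-r}\,\xi$. Then
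\[
\frac d{dr}Ep(S_r)=\tfrac12E\tr\big[\nabla^2p(S_r)(\Sigma-I)\big].
\]
The Hessian $\nabla^2p(y)$ is the mean of $(1_{\mathcal A}-p(y))(\zeta-\bar\zeta)(\zeta-\bar\zeta)^t$ under $\Pi^*(\cdot|y,U)$, where $\bar\zeta$ is the mean of $\zeta$. For a vector $\chi=(c_jg_j)_{j\le M}$ we have
\[
2\chi^t(\Sigma-I)\chi=\tr[A(g)^2]-n\overline{g^2}+\sum_{i,j}g_ig_jQ(A_iA_j).
\]
By \eqref{HW}, $E_o\max_{i,j}|Q(A_iA_j)|\le C\sqrt n\log n$. We take $\chi=\zeta-\bar\zeta$, for which $|g|_*\le2\sup_U|h^M|_*$. With \eqref{traces} and \eqref{interp} this gives
\[
|E_op(S)-Ep(\xi)|\le C\log n\,\sup_U|h^M|_*^2\to0,
\]
uniformly in $\mathcal A$.

\subsection{Proof of part (ii)}

By part (i), it suffices to show that both posteriors concentrate on $U=\{|h|_2\le e_n\}$.

For $\e\ge e_n$ we have $\sqrt n\,\e^\gamma\log^3n=o(n\e^2)$, by the choice of $\sigma$. So \eqref{interp} and \eqref{LAN} give, w.h.p.,
\begin{align*}
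l_n(h)&\le-ne_n^2/9&&\text{if }e_n\le|h|_2\le n^{-1/70},\\
l_n(h)&\ge-ne_n^2/100&&\text{if }|h|_2\le e_n/10.
\end{align*}
The same bounds hold for $\langle\xi,\zeta\rangle-\frac12\|\zeta\|^2$, and there the restriction $|h|_2\le n^{-1/70}$ is not needed. With the prior mass condition, this proves the claim for $\Pi^*$. For $\Pi(\cdot|X)$, it disposes of the set $\{e_n\le|h|_2\le n^{-1/70}\}$ and shows that $\int e^{l_n}d\Pi\ge e^{-n^{1/4}}$ w.h.p.

For the remaining parameters we use a test. The differenced series has spectral density $\tilde f=|1-e^{ix}|^2f_{d,\ty}$. These functions are uniformly bounded and uniformly Lipschitz, and $\tilde f(x)\ge c|x|^3$. Reject if, for some lag at most $n^{1/8}$, the unbiased sample autocovariance of the differenced series is further than $n^{-1/4}$ from its value under $f_o$. By \eqref{HW}, the level is at most $e^{-c\sqrt n}$. The same bound holds for the error of the second kind, at every parameter for which one of these autocovariances differs by more than $2n^{-1/4}$ from its value under $f_o$.

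For any other parameter, approximation by Fej\'er means gives $\|\tilde f-\tilde f_o\|_\infty\le Cn^{-1/8}\log n$. Then $|h(x)|\le Cn^{-1/40}\log n$ for $|x|\ge n^{-1/30}$. Since always $|h(x)|\le C(1+|\log|x||)$, we get $|h|_2\le n^{-1/70}$ for large $n$. By Fubini's theorem, therefore,
\[
E_o\Big[1_{\{\text{accept}\}}\int_{|h|_2>n^{-1/70}}e^{l_n}\,d\Pi\Big]\le e^{-c\sqrt n}.
\]
This is negligible compared with $e^{-n^{1/4}}$, which finishes the proof. \qed

\section{Proofs of Lemmas \ref{shift} and \ref{dilation}}\label{appB}

\subsection{Proof of Lemma \ref{shift}}

We condition on the coordinates outside the support of $\mu$. For a given $r$, let $z=y+r\mu$. Given the moduli $|z_j|$, the signs $\varepsilon_j$ of the $z_j$ on the support of $\mu$ are independent, with
\[
P(\varepsilon_j=\pm1)\ \propto\ e^{\pm r\mu_j|z_j|}.
\]
We write $E'$ for this conditional expectation. Since $\Phi$ is even in each coordinate, $|\partial_j\Phi|$ depends only on the moduli.

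(i) Let $\psi(r)=\Phi(y+r\mu)$. Then $\psi'(r)=\sum_j\varepsilon_j\mu_jg_j$, where $g_j=|\partial_j\Phi(z)|\in[0,|z_j|]$. Hence
\[
E'e^{-2r\psi'(r)}=\prod_j\frac{\cosh\{r\mu_j(|z_j|-2g_j)\}}{\cosh(r\mu_j|z_j|)}\le1.
\]
For $0<r_0<1$, let $\Lambda=\frac12\log(1/r_0)$. Jensen's inequality, for the probability measure $dr/(2r\Lambda)$ on $[r_0,1]$, gives
\[
E\exp\{(\psi(r_0)-\psi(1))/\Lambda\}\le1.
\]
Markov's inequality now proves the claim for $r_0\ge1/M$, with $C\log^3n$ in place of $\log^4n$. For $r_0<1/M$, \eqref{shrink} gives $|\psi(r_0)-\psi(1/M)|\le1$ as soon as $|y_j|\le\log n$ on the support of $\mu$.

(ii) and (iii) Let $\chi$ be a smooth function on $[0,1]$ such that $\chi(1)=0$ and $e^{2\chi(r)\mu_j^2}\le2$ for all $r$ and $j$. Consider the path
\[
\psi(r)=\Phi\big(e^{\chi(r)\mu^2}(y+r\mu)\big),
\]
which runs from $\Phi(e^{\chi(0)\mu^2}y)$ to $\Phi(y+\mu)$. Its derivative is
\[
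\psi'(r)=\sum_j\varepsilon_j\mu_jg_j+\chi'(r)Y,\qquad Y=\sum_j\mu_j^2g_j|z_j|,
\]
where now $g_j=e^{\chi\mu_j^2}|\partial_j\Phi(e^{\chi\mu^2}z)|\in[0,2|z_j|]$.

The first sum has conditional mean $\sum_j\mu_jg_j\tanh(r\mu_j|z_j|)$. This lies in $[0,rY]$, and it is at least $rY/2$ if $\max_j|\mu_jz_j|\le1$. Also $\sum_j\mu_j^2g_j^2\le2Y$. Hoeffding's lemma therefore gives, for $\lambda>0$,
\[
E'e^{\lambda\psi'(r)}\le e^{\lambda Y(r+\chi'+\lambda)},\qquad E'e^{-\lambda\psi'(r)}\le e^{-\lambda Y(\chi'-\lambda)}.
\]
When $\max_j|\mu_jz_j|\le1$, the second bound improves to $e^{-\lambda Y(r/2+\chi'-\lambda)}$.

For the upper bound in (ii) take $\chi(r)=2\lambda(1-r)$, and for the lower bound take $\chi(r)=-2\lambda(1-r)$. For (iii) take $\lambda=\frac18$ and $\chi(r)=\frac18+\frac r8-\frac{r^2}4$, and work on the event that $|y_j|\le\log n$ on the support of $\mu$. In each case the relevant conditional expectation is at most one. Jensen's inequality on $[0,1]$ then gives $E\exp\{\pm\lambda(\psi(1)-\psi(0))\}\le1$ with the corresponding sign, the expectation in (iii) being restricted to that event. Markov's inequality completes the proof. \qed

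\subsection{Proof of Lemma \ref{dilation}}

The Kullback--Leibler divergence between the two laws in (i) is at most $C\|v\|^2$, so (i) follows from Pinsker's inequality.

Let $\psi(r)=\Phi(e^{rv}y)$, with $y$ as in (ii). Then $\psi'(r)=V(e^{rv}y)\ge0$. By \eqref{shrink}, for $|r|\le3$,
\[
\psi''(r)\le2\sum_jv_j^2e^{2rv_j}\xi_j^2\le\Omega:=C\sum_jv_j^2\xi_j^2.
\]
Since $E\,\Omega\le Cn^{-2\delta}$, this proves (ii).

For (iii), take $y=\xi$ and $Y_\pm=\log(1+\psi'(\pm3))$. The bound on $\psi''$ gives $Y_+\le Y_-+6\Omega$. On the other hand, $Y_+$ and $Y_-$ are the same function of two vectors whose laws are within $Cn^{-\delta}$ in total variation. We have $EY_\pm^2\le C\log^2n$, because $V(y)\le\|y\|^2$. By the Cauchy--Schwarz inequality, $|EY_+-EY_-|\le Cn^{-\delta/2}\log n$. Hence
\[
E|Y_+-Y_-|\le12\,E\,\Omega+|EY_+-EY_-|\to0.
\]
Thus $1+\psi'(3)=(1+o_P(1))(1+\psi'(-3))$. Finally,
\[
\psi'(3)-6\Omega\le\psi'(r)\le\psi'(-3)+6\Omega\qquad\text{for }|r|\le3.
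\]
It follows that $\sup_{|r|\le3}|\psi'(r)-\psi'(0)|=o_P(1+\psi'(0))$. As $\psi'(0)=V(\xi)$, integration gives (iii). \qed

\end{document}
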